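# Posterior Concentration for Bayesian Trees and Forests with Many Active Variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** The known posterior concentration rates for Bayesian regression trees and forests over Hölder classes carry a logarithmic factor, and they vanish only if the number $q$ of active covariates is $o(\log n)$. We remove both limitations. A forest prior with one random scale per tree attains the minimax rate, with no logarithmic loss and with constants free of dimension and smoothness, whenever that rate tends to zero. This holds for worst-case fixed designs and for independent covariates. In the second case $q$ may be as large as $n^{o(1)}$, the limit for any estimator. The unmodified forest prior of Ročková and van der Pas attains the same rates once $q\ge\log\log n$. Their single-tree prior, in contrast, is consistent under the uniform design only for $q=o(\log n)$. Forests also cope with Gaussian dependence among $n^{o(1)}$ covariates, but we construct a design under which consistent estimation is possible and all three priors fail.

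## 1. Regression with Many Active Variables

Bayesian sums of trees [3] are routinely applied to problems in which many covariates matter, while their theory covers only a few. To study this gap we consider the model
$$
Y_i=f_0(x_i)+\xi_i,\qquad \xi_i\overset{iid}{\sim}\mathcal N(0,1),\qquad x_i\in[0,1]^p,\qquad 1\le i\le n.
$$
The function $f_0$ depends on an unknown set of $q$ coordinates and is $\alpha$-Hölder with constant $L$, where $0<\alpha\le1$.

Ročková and van der Pas [15], henceforth RP, introduced spike-and-tree priors for this problem. For a single tree they obtained the rate $n^{-\alpha/(2\alpha+q)}\log^{1/2}n$, assuming a regular design and $qL\lesssim\log^{1/2}n$. Their rate for forests has $\log n$ in place of $\log^{1/2}n$. They found no advantage for forests unless $f_0$ is additive.

Later work treated soft splits [10], branching-process priors [14] and the limit of infinitely many trees [13]. The closest result to ours is that of Jeong and Ročková [8]. In the present setting their rate is
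$$
(Lq)^{q/(2\alpha+q)}\Big(\frac{\log n}{n}\Big)^{\alpha/(2\alpha+q)}+\sqrt{\frac{q\log p}{n}}. \tag{1.1}
$$
The same leading term appears in the recent analysis of rotated trees [7]. It tends to zero only if $q\log q\lesssim\log n$.

Much larger dimensions are statistically feasible. Bizeul and Klartag [2] showed that polynomial estimators learn Lipschitz functions on the cube with minimax squared error $\log q/\log n$ when $q^5\le n\le e^{c\sqrt q\log q}$. A related phenomenon is known for approximation numbers of Sobolev embeddings [9]. We ask whether tree posteriors reach this regime.

### 1.1 Our Contributions

The table summarizes our rates for $L=1$ and $\|f_0\|_\infty\le1$, omitting the selection term $\sqrt{q\log(2p)/n}$.

| Design | Range of $q$ | Forests (minimax rate) | Single tree |
|---|---|---|---|
| arbitrary | all | $q^{\alpha/2}n^{-\alpha/(2\alpha+q)}$ | $q^{\alpha/2}(\log n/n)^{\alpha/(2\alpha+q)}$ |
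| independent | $q\le\log n$ | $q^{-\alpha/2}n^{-\alpha/(2\alpha+q)}$ | $(\log n/n)^{\alpha/(2\alpha+q)}$, sharp |
| independent | $q>\log n$ | $\big(\log(eq/\log n)/\log n\big)^{\alpha/2}$ | inconsistent |

Our main result, Theorem 5.1, shows that one forest prior attains the third column whenever the rate tends to zero. The original forest prior of RP attains it with $n/\log n$ in place of $n$. Theorem 4.1 gives the last column, so forests outperform single trees even when $f_0$ has no additive structure.

One might hope that forests attain the minimax rate of every design distribution. Theorem 6.1 extends their reach to correlated Gaussian copulas, and Theorem 6.2 disproves the general statement.

### 1.2 Notation

We write $|x|$ for the Euclidean norm, $\|f\|_n^2=n^{-1}\sum_if(x_i)^2$, and $\|f\|_\mu$ for the $L_2(\mu)$ norm. For a multi-index $v$, $|v|_1=\sum_jv_j$. The truncation of $f$ to $[-1,1]$ is $[f]$. Constants, including those implicit in $\lesssim$, $\asymp$ and $O(\cdot)$, depend only on the prior hyperparameters and on the design constant $\chi$ below. In asymptotic statements $n$ is taken large enough.

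### 1.3 Outline

Section 2 defines the rates and Section 3 constructs the approximating forest. Sections 4 and 5 treat trees and forests, and Section 6 treats dependent covariates. A discussion follows in Section 7. The proofs occupy Sections 8–13.

## 2. Background

**Definition 2.1.** Let $0<\alpha\le1$, $L\ge1$, $1\le B\le n^{1/4}$ and $1\le q\le p$. The class $\mathcal H$ consists of all $f:[0,1]^p\to[-B,B]$ that depend only on the coordinates in some set $S_0$ of size $q$ and satisfy $|f(x)-f(y)|\le L|x-y|^\alpha$.

All of $\alpha,L,B,q,p$ may vary with $n$. We consider two kinds of design.

* **(D1)** The points $x_1,\dots,x_n$ are fixed and arbitrary.
* **(D2)** The points are iid from a law $\mu$ under which the coordinates in $S_0$ are independent, with densities between $1/\chi$ and $\chi$. Nothing is assumed about the other coordinates.

Random designs are independent of the noise. A posterior *concentrates at rate $\varepsilon_n$* if
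$$
\mathbb E\,\Pi\big(\|f-f_0\|_n>M_n\varepsilon_n\mid Y\big)\to0
$$
for every sequence $f_0\in\mathcal H$ and every $M_n\to\infty$.

For $N\ge3$, let $\kappa(N)$ be the largest $k\in\{1,\dots,q\}$ with $k\log(eq/k)\le\log N$, and put $\kappa(N)=1$ if there is none. This is roughly the highest order of interaction that can be fitted with $N$ parameters. We have
$$
\kappa(N)=q\quad\text{if }q\le\log N,\qquad 
\kappa(N)\asymp1\vee\frac{\log N}{\log(eq/\log N)}\quad\text{if }q>\log N. \tag{2.1}
$$
Our rates have the form
$$
\varepsilon(\Gamma,N)^2=\Gamma^{\alpha}L^2N^{-2\alpha/(2\alpha+q)}+\frac{q\log(2p)}{n}, \tag{2.2}
$$
where $N$ is one of the effective sample sizes
$$
N_*=nL^2,\qquad N_\circ=\frac{nL^2}{B^2+\log n}.
$$

The following lower bounds serve as our benchmark. For fixed $q$ such bounds are classical (see [18]). For growing $q$ we use the semigroup smoothing method of [2]. We include a proof because we need constants that are uniform in all parameters.

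**Proposition 2.1.** There is an absolute constant $c>0$ such that, for $n\ge3$,
$$
\inf_{\hat f}\sup_{f_0\in\mathcal H}\mathbb P\big(\|\hat f-f_0\|_n\ge c\min\{1,\varepsilon\}\big)\ge c
$$
in each of the following cases:

(a) $\varepsilon=\varepsilon(q,N_*)$, for a suitable fixed design;

(b) $\varepsilon=\varepsilon(1/\kappa(N_*),N_*)$, for the uniform design on $[0,1]^p$.

*Proof.* Section 13.

## 3. On Sums of Recursive Partitions

A *tree* is a step function on a partition obtained by successive splits $\{x_j\le t\}$, $\{x_j>t\}$. It is *dyadic* if every split halves its cell. A *forest* is a sum of trees.

The approximation bounds in [8, 15] rest on cell diameters, and small cells are unaffordable when $q\gtrsim\log n$. We instead start from a coarse grid and let each tree refine it in a few directions. This is a sparse grid in the sense of Smolyak [16]. The Poincaré inequality bounds its error without any dependence on $q$.

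The first step is a standard regularization. Regard $f_0$ as a function on $[0,1]^q$. For $\delta>0$ put $g(x)=\inf_y\{f_0(y)+L\delta^{\alpha-1}|x-y|\}$. Since $t^\alpha-\delta^{\alpha-1}t\le\delta^\alpha$ for $t\ge0$,
$$
\|f_0-g\|_\infty\le L\delta^\alpha,\qquad \operatorname{Lip}(g)\le L\delta^{\alpha-1},\qquad\|g\|_\infty\le B. \tag{3.1}
$$

**Lemma 3.1.** Let $f_0\in\mathcal H$ and let $\mu$ be as in (D2). For integers $s\ge0$ and $0\le k\le q$ put
$$
\eta=L\Big(\frac{2^{-s}}{\sqrt{k+1}}\Big)^\alpha .
$$
There is a forest $F=\sum_{v\in\mathbb N_0^q,\,|v|_1\le k}g_v$ of $\binom{q+k}{k}$ dyadic trees, each splitting only on $S_0$ and having at most $2^{sq+k}$ leaves, with the following properties.

(i) $\|f_0-F\|_\mu\le(1+\chi)\eta$. If $k=0$, then also $\|f_0-F\|_\infty\le2q^{\alpha/2}\eta$.

(ii) $\|g_v\|_\infty\le2^kB$ for all $v$, and $\|g_v\|_\infty\le4^k\eta$ for $v\ne0$.

(iii) $g_0=\sum_{r=0}^s\psi_r$, where $\psi_r$ is a dyadic tree on $S_0$ with $2^{rq}$ leaves, $|\psi_0|\le B$, and $\|\psi_r\|_\infty\le4q2^{s-r}\eta$ for $r\ge1$.

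*Proof.* Section 12.

## 4. Dimension Reduction with Single Trees

### 4.1 Spike-and-Tree Priors

All our priors begin with the subset prior of RP. For fixed $a_\pi,c_\pi>0$,
$$
\pi(S)\propto(c_\pi p^{a_\pi})^{-|S|}\binom{p}{|S|}^{-1},\qquad S\subseteq\{1,\dots,p\}. \tag{P1}
$$
Let $\mathcal V_S^K$ be the set of tree partitions with $K$ leaves that split at observed values, use exactly the variables in $S$, and leave no cell empty of design points.

The single-tree prior $\Pi_{\rm tree}$ of RP draws $S$ from (P1) and $K$ from a Poisson$(\lambda)$ law conditioned on $K\ge1$. It then draws a partition uniformly from $\mathcal V_S^K$ and gives the leaves iid $\mathcal N(0,1)$ values. Mass assigned to an empty $\mathcal V_S^K$ is discarded. We do not renormalize, since doing so would not change the posterior.

### 4.2 Posterior Concentration for Bayesian CART

**Theorem 4.1.** Consider the prior $\Pi_{\rm tree}$.

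(a) Under (D1), the posterior concentrates at rate $\varepsilon(q,N_\circ)$ if this rate tends to zero.

(b) Under (D2), it concentrates at rate $\varepsilon(1,N_\circ)$ if this rate tends to zero.

(c) Under the uniform design with $B=1$, there are a constant $c>0$ and a sequence $f_0\in\mathcal H$ such that
$$
\mathbb E\,\Pi_{\rm tree}\Big(\|f-f_0\|_n\le c\min\big\{1,LN_\circ^{-\alpha/(2\alpha+q)}\big\}\ \Big|\ Y\Big)\to0 .
$$

*Proof.* Sections 8 and 9.

Under the growth conditions of RP, part (a) gives their single-tree rate without a regularity assumption on the design. Part (c) shows that the first term in (b) is sharp, including its logarithm.

## 5. Tree Ensembles

### 5.1 Two Forest Priors

Both priors draw $S$ from (P1) and, independently, a number of trees $T$ with
$$
\pi(T)\propto e^{-C_TT},\qquad T\ge1,\qquad C_T>\log2 . \tag{P2}
$$
Given $(S,T)$, the trees are independent and $f$ is their sum.

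The prior $\Pi_{\rm forest}$ is that of RP's Theorem 5.1. Each tree is generated as in Section 4.1, with $\lambda/T$ in place of $\lambda$ and with leaf variance $1/T$.

The *scaled forest prior* $\Pi_*$ generates each tree as follows. Every node splits independently with probability $1/(8|S|)$, at the midpoint of a coordinate drawn uniformly from $S$. There are no splits if $S=\emptyset$. Tree $t$ receives a standard half-Cauchy scale $\tau_t$, and its leaves are iid $\mathcal N(0,\tau_t^2)$ given $\tau_t$. This prior does not depend on $n$, on the design, or on $(\alpha,L,B,q)$. The use of a random scale per block of coefficients to remove a logarithm goes back to Gao and Zhou [4].

### 5.2 Forests Adapt to Every Feasible Dimension

**Theorem 5.1.** Let $(\Pi,N)$ be $(\Pi_*,N_*)$ or $(\Pi_{\rm forest},N_\circ)$. Put
$$
\varepsilon_n=\varepsilon(q,N)\ \text{ under (D1)},\qquad 
\varepsilon_n=\varepsilon(1/\kappa(N),N)\ \text{ under (D2)}.
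$$
If $\varepsilon_n\to0$, then the posterior concentrates at rate $\varepsilon_n$.

*Proof.* Section 8.

By Proposition 2.1, the rates of $\Pi_*$ are minimax, and the condition $\varepsilon_n\to0$ is necessary for uniform consistency. Even for fixed $q$, they improve on (1.1) by removing the logarithm.

If $q\ge\log\log n$ and $B\le\log n$, then $(N_*/N_\circ)^{1/q}\lesssim1$, and $\kappa(N_*)\asymp\kappa(N_\circ)$ by (2.1). In this range $\Pi_{\rm forest}$ is therefore minimax as well.

**Corollary 5.1.** Fix $\alpha$, let $L=B=1$ and $q\log(2p)=o(n)$, and let the design be uniform. The single-tree posterior is uniformly consistent over $\mathcal H$ if and only if $q=o(\log n)$. Each forest posterior is uniformly consistent if and only if $q=n^{o(1)}$, and outside this range no estimator is.

*Proof.* Insert (2.1) into Theorems 4.1 and 5.1 and Proposition 2.1. A uniformly consistent posterior yields a uniformly consistent estimator, namely the centre of a small ball with posterior mass above $1/2$. ∎

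**Remark 5.1.** For $\Pi_*$ under (D2) with $B$ bounded, the same rate holds in the prediction norm $\|\cdot\|_\mu$ once $f$ is truncated to $[-B,B]$. See Section 8.5.

## 6. Tree Ensembles with Dependent Covariates

Independence is not needed to reach $q=n^{o(1)}$. Let $\Phi$ be the standard normal distribution function.

**Theorem 6.1.** Let $L=B=1$. Suppose the design is iid with $x_j=\Phi(Z_j)$ for $j\in S_0$, where $Z\sim\mathcal N(0,\Sigma)$ and the eigenvalues of $\Sigma$ lie in $[1/\chi,\chi]$. If
$$
\varepsilon_n^2=\Big(\frac{\log(q\log n)}{\log n}\Big)^\alpha+\frac{q\log(2p)}{n}\to0,
$$
then the posterior under $\Pi_{\rm forest}$ concentrates at rate $\varepsilon_n$.

*Proof.* Section 10.

For $q\ge(\log n)^{1+c}$ with fixed $c>0$, this is of the same order as the rate under independence. Some restriction on the dependence is nevertheless unavoidable.

**Theorem 6.2.** Let $\alpha=L=B=1$. There are dimensions $p=q=n^{o(1)}$, design laws $\mu$ and functions $u\in\mathcal H$ with the following properties.

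(a) Some estimator satisfies $\sup_{f_0\in\mathcal H}\mathbb E\|\hat f-f_0\|_n^2\to0$.

(b) For every fixed $C$ and all large $n$, every forest $F$ with at most $n^C$ splits satisfies $\|[F]-u\|_\mu^2\ge1/8$.

(c) There are constants $a,c\in(0,1)$ such that, for $f_0=au$ and each of the three priors, $\mathbb E\,\Pi(\|f-f_0\|_n\le c\mid Y)\to0$.

*Proof.* Section 11.

## 7. Discussion

A single tree must resolve all active directions in one partition. A forest can divide them among its trees, and this raises the feasible dimension from $o(\log n)$ to $n^{o(1)}$.

The number of trees must be allowed to grow for this to happen. A sum of $T$ trees with at most $n$ leaves each is constant on the cells of a partition into at most $n^T$ boxes. By Lemma 9.2 with $m=n^{T/q}$, its worst-case approximation error under the uniform law is $\gtrsim n^{-\alpha T/q}$. Hence $T\gg q/\log n$ is necessary. We have not determined the optimal rate for a prescribed $T$. We have also kept the restrictions $\alpha\le1$ and known noise variance, and we have not treated RP's additive regime.

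## 8. Proof of Theorem 5.1 and Theorem 4.1(a), (b)

We follow the prior-mass and sieve scheme of [5], in a form that makes the uniformity of the constants visible. In Sections 8.1 and 8.2, $\Pi$ is any of the three priors.

### 8.1 The Sieve

Write $J$ for the total number of splits in a forest. Let $\mathcal F_h$ consist of the forests whose split variables lie in a set $S$ with $|S|\log(2p)\le h$ and which satisfy

* $J\log n\le h$, with arbitrary thresholds, for $\Pi_{\rm tree}$ and $\Pi_{\rm forest}$;
* $J\log(2|S|)\le h$, with dyadic splits, for $\Pi_*$.

Constants always belong to $\mathcal F_h$. The set does not depend on the design and is closed under scalar multiplication.

**Lemma 8.1.** Let $n^{1/7}\le h\le n$. For every design, $\Pi(\mathcal F_h^c)\lesssim e^{-ch}$ for a constant $c>0$. The vectors $(f(x_i))_{i\le n}$, $f\in\mathcal F_h$, lie in a union of $e^{O(h)}$ linear spaces of dimension $O(h)$.

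*Proof.* Under (P1), $\mathbb E(2p)^{a_\pi|S|/2}\lesssim1$. Indeed, the sum is dominated by a geometric series of ratio $1/2$, except for finitely many $p$. Markov's inequality then handles the constraint on $|S|$.

If $K$ is Poisson$(m)$ conditioned on $K\ge1$ and $z\ge1$, then
$$
\mathbb Ez^{K-1}=\frac{e^{mz}-1}{z(e^m-1)}\le e^{mz}.
$$
Thus $\mathbb Ez^J\le e^{\lambda z}$ under $\Pi_{\rm tree}$ and $\Pi_{\rm forest}$. With $z=h/\log n\ge n^{1/8}$ we get $\Pi(J>z)\le e^{-z(\log z-\lambda)}\le e^{-ch}$.

Under $\Pi_*$, fix $S\neq\emptyset$. Let $\varphi_d$ be the expectation of $2|S|$ raised to the number of splits in the first $d$ levels of one tree. Then $\varphi_0=1$ and $\varphi_{d+1}\le1+\varphi_d^2/4$, so $\varphi_d\le2$ for all $d$. Hence $\mathbb E[(2|S|)^J\mid S]\le\mathbb E2^T\lesssim1$, and Markov's inequality applies.

For the second claim, there are at most $e^h$ admissible sets $S$. Trees without splits contribute only a constant. The other trees have at most $3J$ nodes in total, so listing their nodes in preorder shows that there are at most $2\cdot8^J$ possible shapes. Each split has at most $|S|$ possible variables. It has at most $n+1$ thresholds that the design can distinguish, and only one in the dyadic case. Altogether there are $e^{O(h)}$ choices, and each spans a space of dimension at most $J+1$. ∎

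### 8.2 From Prior Mass to Concentration

**Lemma 8.2.** There are constants $C_1,C_2\ge1$ with the following property. Fix any design and any $f_0$. If $n^{1/7}\le h\le n/C_1$ and $\Pi(n\|f-f_0\|_n^2\le h)\ge e^{-h}$, then
$$
\mathbb E\,\Pi\big(f\notin\mathcal F_{C_1h}\ \text{ or }\ n\|f-f_0\|_n^2>C_2h\mid Y\big)\lesssim e^{-h/8}.
$$

*Proof.* Put $v=(f(x_i)-f_0(x_i))_{i\le n}$. The likelihood ratio is $\Lambda(f)=\exp(\langle\xi,v\rangle-|v|^2/2)$. Let $\bar v$ be the prior mean of $v$ given $|v|^2\le h$. By Jensen's inequality,
$$
\int\Lambda\,d\Pi\ge\exp(-3h/2+\langle\xi,\bar v\rangle)\ge e^{-2h} \tag{8.1}
$$
outside an event of probability at most $e^{-h/8}$.

Choose $C_1$ so that $\mathbb E\int_{\mathcal F_{C_1h}^c}\Lambda\,d\Pi=\Pi(\mathcal F_{C_1h}^c)\lesssim e^{-3h}$. For $f\in\mathcal F_{C_1h}$, the vector $v$ lies in one of $e^{O(h)}$ spaces of dimension $O(h)$. The projection of $\xi$ on a space of dimension $d$ has norm at most $\sqrt d+\sqrt{2t}$ with probability at least $1-e^{-t}$. So, with probability at least $1-e^{-h}$, we have $\langle\xi,v\rangle\lesssim\sqrt h\,|v|$ for all such $f$. If $C_2$ is large, then $\Lambda(f)\le e^{-3h}$ whenever also $|v|^2>C_2h$. Dividing by (8.1) completes the proof. ∎

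### 8.3 The Approximating Forest

Let $\omega=1$ for $\Pi_*$ and $\omega=B^2+\log n$ otherwise, so that $N=nL^2/\omega$. In each case $\varepsilon_n=\varepsilon(\Gamma,N)$ with $\Gamma\ge1/\kappa\ge1/q$, where $\kappa=\kappa(N)$. Since $q/(2\alpha+q)\ge1/3$,
$$
n\varepsilon_n^2\ \ge\ \frac{\omega N^{q/(2\alpha+q)}}{q}+q\log2\ \ge\ (nL^2)^{1/6}. \tag{8.2}
$$
As $\varepsilon_n\to0$, we have $\sqrt n/2\le N\le n^6$. We also have $q=N^{o(1)}$. Otherwise $\kappa$ would be bounded along a subsequence on which $N^{2/q}\to1$, contradicting $\varepsilon_n^2\ge\kappa^{-1}N^{-2/q}$.

Take $k=\lfloor\kappa/200\rfloor$ for forests under (D2), and $k=0$ in all other cases. Put
$$
s=\max\Big\{0,\Big\lfloor\frac{\log_2N}{2\alpha+q}\Big\rfloor-1\Big\},\qquad T_0=\binom{q+k}{k},\qquad W=2^kT_0 .
$$
Let $F$ and $\eta$ come from Lemma 3.1, with $\mu$ uniform under (D1). Since $2^{-s}\le4N^{-1/(2\alpha+q)}$, part (i) gives
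$$
\eta\lesssim\varepsilon_n,\qquad \mathbb E\|F-f_0\|_n^2\lesssim\varepsilon_n^2 . \tag{8.3}
$$

If $k\ge1$, then $\kappa\log(eq/\kappa)\le\min\{q,\log N\}$. Because $t\log(4eq/t)$ increases on $(0,q]$,
$$
\log W\le k\log\frac{4eq}{k}\le\frac{1+\log800}{200}\,\kappa\log\frac{eq}{\kappa}\le\frac{\min\{q,\log N\}}{16}. \tag{8.4}
$$
The final bound is trivial for $k=0$.

If $s\ge1$, then $2^{sq}\le2^{-q}N^{q/(2\alpha+q)}$ and $W^3q^2\lesssim2^q$. If $s=0$, then $W^3q^2\le N^{3/16+o(1)}\le N^{1/3}$. In both cases (8.2) yields
$$
\omega\,q\,2^{sq}W^3\lesssim n\varepsilon_n^2 . \tag{8.5}
$$

### 8.4 Prior Mass

We show that, for a constant $C$,
$$
-\log\Pi(\|f-F\|_n\le C\varepsilon_n)\lesssim n\varepsilon_n^2 . \tag{8.6}
$$
Note first that $-\log\pi(S)\lesssim q\log(2p)$ for every $S\subseteq S_0$.

**Lemma 8.3.** Let $F$ be any sum of $T\le n$ trees on $S_0$, each with at most $K\le n-q$ leaves and with leaf values bounded by $U\ge1$. If $T>1$, assume that no coordinate in $S_0$ has ties in the design. Then
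$$
-\log\Pi_{\rm forest}(\|f-F\|_n\le1/n)\lesssim q\log(2p)+T(K+q)(TU^2+\log n).
$$
If $T=1$, the same bound holds for $\Pi_{\rm tree}$.

*Proof.* Process each tree from the root. If a split sends all design points of its node to one side, delete it together with the empty subtree. Otherwise lower its threshold to the largest observed value on its left side. The values at the design points are unchanged, and all cells are now nonempty.

If $T=1$, let $S$ be the set of variables still in use. If $T>1$, let $S=S_0$, and add to each tree one split on every unused variable, giving both children the value of their parent. This is possible because a tree with fewer than $n$ leaves has a cell with two design points, and there are no ties.

Each partition now lies in some $\mathcal V_S^{K'}$ with $K'\le K+q$, and $|\mathcal V_S^{K'}|\le(K'qn)^{K'}$. The prior probability of $K'$ is at least $e^{-\lambda/T}(\lambda/T)^{K'-1}/K'!$. So the choice of $T$ and of the partitions costs $O(T(K+q)\log n)$ in log probability. Each leaf falls within $1/(nT)$ of its target with probability at least $2(nT)^{-1}(2\pi)^{-1/2}e^{-2TU^2}$. Multiplying these bounds proves the lemma. ∎

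For $\Pi_{\rm tree}$ and $\Pi_{\rm forest}$, apply the lemma with $T=T_0$, $K=2^{sq+k}$ and $U=2^kB$. Its size conditions hold by (8.5), and under (D2) there are almost surely no ties. The bound is $O(q\log(2p)+\omega q2^{sq}W^3)$, which proves (8.6).

Now consider $\Pi_*$, given $S=S_0$. Take a dyadic tree with $K$ leaves and values bounded by $U>0$, and a tolerance $0<t\le U$. Its partition has probability at least $(8q^2)^{-K}(7/8)^K$. The event $\tau\in[U,2U]$ has probability $\gtrsim\min\{U,1/U\}$. On this event each leaf is within $t$ of its target with probability at least $t/(20U)$. Matching this tree to within $t$ therefore costs
$$
O\big(K\log(2qU/t)+|\log U|\big) \tag{8.7}
$$
in log probability. By Lemma 3.1(ii) and (iii), $F$ is the sum of the following $s+T_0$ trees.

| Tree | Leaves | $U$ | $t$ |
|---|---|---|---|
| $\psi_0$ | $1$ | $B$ | $\eta$ |
| $\psi_r$, $1\le r\le s$ | $2^{rq}$ | $4q2^{s-r}\eta$ | $2^{r-s}\eta$ |
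| $g_v$, $v\ne0$ | $\le2^{sq+k}$ | $4^k\eta$ | $\eta/T_0$ |

The tolerances sum to at most $4\eta$. The quantities $s$, $|\log\eta|$ and $|\log U|$ are all $O(\log n)$. Summing (8.7) and adding the costs of $S$ and $T$ gives at most a constant times
$$
q\log(2p)+W\log^2n+\sum_{r=1}^s2^{rq}\{\log(2q)+s-r\}+2^{sq}W\log(2qW^2).
$$
The second term is $O(n\varepsilon_n^2)$ by (8.2) and (8.4). The sum is $O(2^{sq}\log(2q))$, so the last two terms are $O(n\varepsilon_n^2)$ by (8.5). This proves (8.6) for $\Pi_*$.

### 8.5 Conclusion

Fix a large $A$. By (8.3), the design satisfies $\|F-f_0\|_n\le A\varepsilon_n/2$ with probability $1-O(A^{-2})$. For such designs, (8.2) and (8.6) verify the hypotheses of Lemma 8.2 with $h=A^2n\varepsilon_n^2$. Hence
$$
\limsup_n\mathbb E\,\Pi(\|f-f_0\|_n>M_n\varepsilon_n\mid Y)\lesssim A^{-2}.
$$
Letting $A\to\infty$ proves Theorem 5.1 and Theorem 4.1(a), (b). ∎

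For Remark 5.1, let $\bar f$ be the truncation of $f$ to $[-B,B]$. Let $\mathcal A$ be the set of $f$ with $\|\bar f-f_0\|_\mu>M_n\varepsilon_n$ and $\|f-f_0\|_n\le M_n\varepsilon_n/2$. By Chernoff's bound, a fixed $f$ lies in $\mathcal A$ with probability at most $\exp(-cM_n^2n\varepsilon_n^2/B^2)$. Since $\Pi_*$ does not depend on the design, this also bounds $\mathbb E\int_{\mathcal A}\Lambda\,d\Pi_*$. The bound is $o(e^{-2h})$, so (8.1) proves the remark.

## 9. Proof of Theorem 4.1(c)

The first lemma turns a failure of approximation into a failure of the posterior.

**Lemma 9.1.** Let the design be iid from $\mu$, let $|u|\le1$, and fix $c_1>0$. There is $a_0>0$, depending only on $c_1$ and the hyperparameters, with the following property. Suppose $n^{-2/5}\le a\le a_0$ and
$$
\|[F]-u\|_\mu\ge c_1\quad\text{for all }F\in\mathcal F_{4C_1na^2}.
$$
For $\Pi_{\rm tree}$ this is required only of single trees. Then, under $f_0=au$, we have $\mathbb E\,\Pi(\|f-f_0\|_n\le c_1a/2\mid Y)\to0$.

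*Proof.* The constant functions with values in $[-a,a]$ have prior mass $\gtrsim a$. So Lemma 8.2 applies with $h=4na^2$, and the posterior concentrates on $\mathcal F_{C_1h}$.

We use two standard facts [6, Theorems 9.1, 9.4 and 9.5]. First, for a class of functions with values in $[0,4]$, the probability that some empirical mean differs from its expectation by more than $t$ is at most $8e^{-nt^2/2048}$ times the expected empirical $L_1$ covering number at scale $t/8$. Second, the truncations to $[-1,1]$ of a linear space of dimension $d\ge1$ have $L_1$ covering number at most $e^{C_td}$ at scale $t$, under any probability measure.

Apply these facts to $\{([F]-u)^2:F\in\mathcal F_{C_1h}\}$ with $t=c_1^2/2$. By Lemma 8.1 the covering number is at most $e^{Cna_0^2}$, where $C$ depends on $c_1$. If $a_0$ is small, then with probability tending to one $\|[F]-u\|_n^2\ge c_1^2/2$ for all $F$ covered by the hypothesis. Finally, $\|f-au\|_n\ge a\|[f/a]-u\|_n$. ∎

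The second lemma compares the volume of a cell with its side lengths, as Tan, Agarwal and Yu [17] did for additive models.

**Lemma 9.2.** Let $m\ge1$, $V=mq^{-1/2}\sum_{j\le q}x_j$ and $u=\cos V$. Suppose $F$ is constant on each cell of a partition of $[0,1]^p$ into at most $2m^q$ boxes. Then $\|F-u\|_\mu\ge c_1$ for the uniform law $\mu$ and an absolute constant $c_1>0$.

*Proof.* The boxes of volume at least $(4m^q)^{-1}$ cover at least half of the cube. Take such a box, with side lengths $\ell_j$. Conditionally on it, the arithmetic–geometric mean inequality gives
$$
\operatorname{Var}V=\frac{m^2}{12q}\sum_{j\le q}\ell_j^2\ge\frac{m^2}{12}(4m^q)^{-2/q}\ge\frac1{192}.
$$
The conditional density of $V$ is log-concave. It is therefore bounded by the reciprocal of its standard deviation [12, Lemma 5.5], and so by $14$. By unimodality, the density of $V$ modulo $2\pi$ is at most $14+1/(2\pi)$.

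The set $\{v\in[0,2\pi):|\cos v-b|\le t\}$ has length $O(\sqrt t)$, uniformly in $b$. Hence, for a small absolute $t$, we have $|F-u|>t$ on at least half of the box. Take $c_1=t/2$. ∎

To prove Theorem 4.1(c), let $m=N_\circ^{1/(2\alpha+q)}$ and $a=a_1\min\{1,Lm^{-\alpha}\}$, where $a_1\le\min\{a_0,1/2\}$ is a small constant. Then $a\ge a_1n^{-1/3}$. Also $au\in\mathcal H$, because $|u(x)-u(y)|\le2(m|x-y|)^\alpha$.

Since $na^2\le a_1^2(1+\log n)m^q$, a tree in $\mathcal F_{4C_1na^2}$ has at most $m^q$ splits if $a_1$ is small enough. It thus has at most $2m^q$ leaves, and Lemmas 9.2 and 9.1 apply. ∎

## 10. Proof of Theorem 6.1

Put $Q=q\log n$ and $k=\lfloor c_0\log n/\log Q\rfloor$, where the constant $c_0\in(0,1)$ is chosen below. The hypothesis implies $q=n^{o(1)}$ and $k\to\infty$. Take $g$ from (3.1) with $\delta=k^{-1/2}$.

As a function of the standard Gaussian vector $G=\Sigma^{-1/2}Z$, the function $g$ has Lipschitz constant at most $\sqrt\chi\,\delta^{\alpha-1}$. Its coefficients in the orthonormal Hermite basis satisfy $|c_v|\le1$ and $\sum_v|v|_1c_v^2=\mathbb E|\nabla g|^2$. Truncating at degree $k$ gives a polynomial $P$ with $\|f_0-P\|_\mu\le(1+\sqrt\chi)\delta^\alpha$.

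Put $y_j=\frac12+Z_j/(2\log n)$. With probability tending to one, all $y_j$ lie in $(0,1)$ at all design points. Let $\|P\|_{\rm coef}$ be the sum of the absolute coefficients of $P$ as a polynomial in $y$. This norm is submultiplicative, and $\|G_j\|_{\rm coef}\le3\sqrt{\chi q}\log n$. The absolute coefficients of the normalized Hermite polynomial of degree $d$ sum to at most $d^d$. Consequently
$$
\|P\|_{\rm coef}\le(q+1)^kk^k(3\sqrt{\chi q}\log n)^k\le Q^{O(k)} .
$$

Write $y_j=\sum_{l\ge1}2^{-l}d_l(y_j)$ in binary. A monomial of degree $1\le i\le k$ expands as
$$
y_{j_1}\cdots y_{j_i}=\sum_{l\in\mathbb N^i}2^{-|l|_1}d_{l_1}(y_{j_1})\cdots d_{l_i}(y_{j_i}).
$$
The terms with $|l|_1>m$ contribute at most $2^{-m/2}\sum_l2^{-|l|_1/2}\le3^k2^{-m/2}$. There are at most $2^m$ other terms. Each is a tree in $x$ with at most $2^m$ leaves, because $y_j$ is increasing in $x_j$.

Choose $m=O(k\log Q)$ so that $\|P\|_{\rm coef}3^k2^{-m/2}\le\delta$. We obtain a forest $F$ with $\|F-P\|_n\le\delta$ on the event above. Its number of trees, its number of leaves per tree and its leaf values are all bounded by $Q^{Ck}$, where $C$ does not depend on $c_0$. Take $c_0$ so small that $Q^{Ck}\le n^{1/10}$. Lemma 8.3 then gives
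$$
-\log\Pi_{\rm forest}(\|f-F\|_n\le1/n)\lesssim q\log(2p)+\sqrt n\lesssim n\varepsilon_n^2 .
$$
Since $\delta^\alpha\lesssim\varepsilon_n$, the argument of Section 8.5 completes the proof. ∎

## 11. Proof of Theorem 6.2

### 11.1 The Design

Let $r=\lfloor\frac12\log_2n\rfloor$, $\rho=\exp\{-(\log n)^{2/3}\}$, $b=\lceil64\rho^{-4}\rceil$ and $q=rb=n^{o(1)}$. Divide the coordinates into blocks $I_1,\dots,I_r$ of size $b$.

Draw pairs $(x_j^+,x_j^-)$ independently over $j$. With probability $1-\rho$, both entries equal one uniform draw from $[0,\rho]$. Otherwise they are independent and uniform on $[\rho/2,\rho]$ and $[0,\rho/2]$, respectively. For $\sigma\in\{\pm1\}^r$, define $x^\sigma$ by $x^\sigma_j=x_j^{\sigma_i}$ for $j\in I_i$. Let $\mu$ be the law of $x^\sigma$ for an independent uniform label $\sigma$.

Put $w_i(x)=b^{-1/2}\sum_{j\in I_i}(x_j-\rho/2)$. Given $\sigma$, the mean of $\sigma_iw_i$ is $\sqrt b\,\rho^2/4\ge2$. By Hoeffding's inequality,
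$$
\mathbb P\big(\sigma_iw_i(x^\sigma)<1\text{ for some }i\big)\le re^{-2/\rho^2}=o(1/n). \tag{11.1}
$$
Define
$$
u(x)=\min\{1,|w_1(x)|,\dots,|w_r(x)|\}\prod_{i\le r}\operatorname{sign}w_i(x).
$$
This function is $1$-Lipschitz. If the sign products at $x$ and $y$ agree, this follows because each $w_i$ is $1$-Lipschitz. Otherwise some $w_i$ changes sign, and $|u(x)-u(y)|\le|w_i(x)|+|w_i(y)|\le|x-y|$.

### 11.2 Part (a)

Group the observations by the signs of $(w_1,\dots,w_r)$, average $Y$ within each group, and truncate to $[-1,1]$. By (11.1), the groups coincide with the labels with probability $1-o(1)$.

Given its label, $x/\rho$ has independent coordinates with densities in $[1/2,2]$. The Poincaré inequality for product measures gives $\operatorname{Var}(f_0(x)\mid\sigma)\lesssim\rho^2$. The risk is therefore $O(\rho^2+2^r/n)+o(1)$, uniformly over $\mathcal H$.

### 11.3 Parts (b) and (c)

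We restrict the forest to the random cube $\{x^\sigma\}$, in the spirit of [11], and show that it becomes a polynomial of low degree.

Fix a box $R=\prod_jR_j$ and a block $I$. Let $t_j$ be the uniform measure of $[0,\rho]\setminus R_j$ in $[0,\rho]$, and let $t=\sum_{j\in I}t_j$. Then $\mathbb P(x_j^+\in R_j)\le e^{-t_j/2}$ and $\mathbb P(x_j^+\in R_j,\ x_j^-\notin R_j)\le2\rho t_j$. A union bound gives
$$
\mathbb P(x_I^+\in R_I,\ x_I^-\notin R_I)\le\sum_{j\in I}2\rho t_je^{-(t-t_j)/2}\le2\sqrt e\,\rho\,te^{-t/2}\le3\rho .
$$
The same holds with the signs exchanged.

The function $\sigma\mapsto\mathbf 1_R(x^\sigma)$ is thus a product of $r$ independent random factors, one for each $\sigma_i$, and each is nonconstant with probability at most $6\rho$. Let $d=\lceil\sqrt r\rceil$. The degree of this function is at least $d$ with probability at most $2^r(6\rho)^d$, which decays faster than any power of $n$.

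A forest with $J$ splits is a linear combination of $J+1$ box indicators. So if $J\le n^C$, the function $P(\sigma)=F(x^\sigma)$ has degree less than $d$ with probability $1-o(1)$, uniformly in $F$.

We now use an argument of Aspnes, Beigel, Furst and Rudich [1]. Let $P$ have degree less than $d$. Put $E=\{\sigma:P(\sigma)\prod_i\sigma_i\le0\}$ and $m=\lfloor(r-d)/2\rfloor$. If $|E|<\sum_{i\le m}\binom ri$, then some nonzero multilinear polynomial $Q$ of degree at most $m$ vanishes on $E$. In that case $\sum_\sigma P(\sigma)Q(\sigma)^2\prod_i\sigma_i>0$. But this sum is zero, since $PQ^2$ has degree less than $r$. Hence
$$
2^{-r}|E|\ge2^{-r}\sum_{i\le m}\binom ri\to\Phi(-1)>\tfrac17 .
$$
By (11.1), $u(x^\sigma)=\prod_i\sigma_i$ with probability $1-o(1)$. When this holds and $\sigma\in E$, we have $|[F]-u|\ge1$ at $x^\sigma$. This proves (b). Part (c) follows from Lemma 9.1 with $a$ a small constant. ∎

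## 12. Proof of Lemma 3.1

Take $g$ from (3.1) with $\delta=2^{-s}/\sqrt{k+1}$, and put $A=L\delta^{\alpha-1}$, so that $A\delta=\eta$. Let $E_l^j$ average the $j$th variable over dyadic intervals of length $2^{-l}$, with respect to the $j$th marginal of $\mu$. Define
$$
D_0^j=E_s^j,\qquad D_l^j=E_{s+l}^j-E_{s+l-1}^j\quad(l\ge1),\qquad g_v=D_{v_1}^1\cdots D_{v_q}^qg .
$$
By independence, $g=\sum_vg_v$ is an orthogonal decomposition in $L_2(\mu)$. The function $g_v$ is constant on a grid with $2^{s+v_j}$ intervals along axis $j$, so it is a dyadic tree with $2^{sq+|v|_1}$ leaves.

**Part (i).** On an interval $I$, a density between $1/\chi$ and $\chi$ has Poincaré constant at most $\chi^2|I|^2/\pi^2$, by comparison with Lebesgue measure. Hence, for $l\ge1$,
$$
\sum_{v:\,v_j\ge l}\|g_v\|_\mu^2=\|g-E_{s+l-1}^jg\|_\mu^2\le\frac{\chi^2}{\pi^2}4^{-(s+l-1)}\|\partial_jg\|_\mu^2 .
$$
Summing over $l$ and $j$, and using $|\nabla g|\le A$ almost everywhere, we obtain
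$$
\sum_v|v|_1\|g_v\|_\mu^2\le\chi^24^{-s}A^2 .
$$
The terms with $|v|_1>k$ therefore have total squared norm at most $\chi^24^{-s}A^2/(k+1)=\chi^2\eta^2$. Together with (3.1), this gives the first bound.

If $k=0$, then $F(x)$ is an average of $g(y)$ over the cube of side $2^{-s}$ containing $x$. On that cube $|f_0(x)-g(y)|\le(q^{\alpha/2}+1)\eta$, which gives the second bound.

**Part (ii).** In the supremum norm, $D_0^j$ has norm at most $1$ and $D_l^j$ has norm at most $2$. At most $k$ entries of $v$ are nonzero, so $\|g_v\|_\infty\le2^kB$. If $v_j\ge1$, then $\|D_{v_j}^jg\|_\infty\le A2^{-s}=\sqrt{k+1}\,\eta$. The operators commute, so $\|g_v\|_\infty\le2^{k-1}\sqrt{k+1}\,\eta\le4^k\eta$.

**Part (iii).** Put $\bar E_r=E_r^1\cdots E_r^q$, $\psi_0=\bar E_0g$ and $\psi_r=(\bar E_r-\bar E_{r-1})g$. For $r\ge1$, each value of $\psi_r$ is a difference of two averages of $g$ within a cube of side $2^{1-r}$. Therefore
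$$
\|\psi_r\|_\infty\le A\sqrt q\,2^{1-r}=2\sqrt{q(k+1)}\,2^{s-r}\eta\le4q2^{s-r}\eta .\qquad∎
$$

## 13. Proof of Proposition 2.1

Here $N=N_*$, $\kappa=\kappa(N)$, $\mu$ is uniform, and all constants are absolute. It suffices to treat the two terms of (2.2) separately.

### 13.1 A Testing Bound

**Lemma 13.1.** Let $u,u'$ be iid random functions bounded by $1$, with $bu\in\mathcal H$ for some fixed $0<b\le1$. Suppose $\mathbb P(\|u-u'\|_\mu\le1/14)\le2e^{-H}$. Then the minimax error is $\gtrsim\min\{b,\sqrt{H/n}\}$ with probability $\gtrsim1$, both for the uniform design and for some fixed design.

*Proof.* Given the design, let $\beta=\mathbb P(\|u-u'\|_n\le1/28)$. Chernoff's bound gives $\mathbb E\beta\le3e^{-H'}$, where $H'=\min\{H,c_0n\}$ for an absolute $c_0>0$.

If $H'<8$, the claim follows from testing between the constants $0$ and $n^{-1/2}$. Otherwise take $f_0=au$ with $a=\min\{b,\sqrt{H'/(4n)}\}$. Any empirical ball of radius $1/56$ contains $u$ with probability at most $\sqrt\beta$. The likelihood ratio of $au$ against $0$ has second moment at most $e^{na^2}$. By the Cauchy–Schwarz inequality, every estimator satisfies
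$$
\mathbb P\big(\|\hat f-au\|_n\le a/56\mid x_1,\dots,x_n\big)\le\beta^{1/4}e^{na^2/2}.
$$
The right side has mean at most $3^{1/4}e^{-H'/8}<1/2$. In particular it is below $1/2$ for some design. ∎

### 13.2 The First Term in (b)

Let $\Omega\subset\mathbb N_0^q\setminus\{0\}$ consist of $D$ vectors of norm at most $R$. The functions $e_w(x)=\sqrt2\cos(2\pi\langle w,x\rangle)$, $w\in\Omega$, are orthonormal. For independent uniform signs $\theta_w$ and a standard Gaussian vector $Z$, define
$$
G_\theta=D^{-1/2}\sum_{w\in\Omega}\theta_we_w,\qquad u_\theta(x)=\mathbb E_Z\operatorname{sign}G_\theta\Big(x+\frac{Z}{2\pi R}\Big).
$$
Then $|u_\theta|\le1$, and Gaussian integration by parts gives $\operatorname{Lip}(u_\theta)\le2\pi R$. So $bu_\theta\in\mathcal H$ for $b=\min\{1,LR^{-\alpha}/(2\pi)\}$.

We have $\int G_\theta^2=1$ and $\mathbb E\int G_\theta^4\le6$. Condition $\theta$ on $\int G_\theta^4\le12$, an event of probability at least $1/2$. On this event Hölder's inequality gives $\int|G_\theta|>1/4$.

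The Gaussian smoothing multiplies $e_w$ by $m_w=e^{-|w|^2/(2R^2)}\ge e^{-1/2}$. Put $\tilde G_\theta=D^{-1/2}\sum_w\theta_we_w/m_w$, which has norm at most $\sqrt e$. For an independent copy $\theta'$,
$$
\langle u_\theta-u_{\theta'},\tilde G_\theta\rangle=\int|G_\theta|-\langle\operatorname{sign}G_{\theta'},G_\theta\rangle .
$$
By the inequalities of Bessel and Hoeffding, the last inner product exceeds $1/8$ with probability at most $2e^{-D/128}$. Otherwise $\|u_\theta-u_{\theta'}\|_\mu\ge1/(8\sqrt e)>1/14$. Lemma 13.1 gives the lower bound $\min\{1,LR^{-\alpha},\sqrt{D/n}\}$, up to a constant.

If $q\le\log N$, take $\Omega=\{1,\dots,m\}^q$ with $m=\lceil N^{1/(2\alpha+q)}\rceil$. Then $R=m\sqrt q$ and $D/n\ge L^2N^{-2\alpha/(2\alpha+q)}$.

If $q>\log N$, then $k=\kappa+1\le q$. Let $\Omega$ be the set of vectors in $\{0,1,2,3\}^q$ with exactly $k$ nonzero entries. Then $R=3\sqrt k$ and $D\ge(eq/k)^k\ge N\ge n$.

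Both cases give the required bound.

### 13.3 The First Term in (a)

Let $M=\min\{n,\lceil qN^{q/(2\alpha+q)}\rceil\}$. The unit ball of $\mathbb R^q$ has volume at most $(2\pi e/q)^{q/2}$. Hence $[0,1]^q$ contains $M$ points at mutual distances at least
$$
d=\sqrt{q/(2\pi e)}\,M^{-1/q}\gtrsim\sqrt q\,N^{-1/(2\alpha+q)} .
$$
Distribute the design as evenly as possible over these points, and put $a=\min\{Ld^\alpha/2,\sqrt{M/n}\}$. Every assignment of values $\pm a$ to the points extends to a member of $\mathcal H$, by McShane's extension followed by truncation.

Give the points independent uniform signs. Each is observed at most $2n/M\le2/a^2$ times, so any estimator gets each sign wrong with probability $\gtrsim1$. After truncation to $[-a,a]$, its squared loss is at most $4a^2$ and has mean $\gtrsim a^2$. The loss is therefore $\gtrsim a$ with probability $\gtrsim1$. Finally, $a^2\gtrsim\min\{1,q^\alpha L^2N^{-2\alpha/(2\alpha+q)}\}$.

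### 13.4 The Selection Term

Suppose $p\ge128q^2$. Form $q$ disjoint blocks of $\lfloor p/q\rfloor$ coordinates, and let $S$ contain one uniformly chosen coordinate from each. Put $V_S=q^{-1/2}\sum_{j\in S}(x_j-\frac12)$ and $u_S=\sin V_S$, so that $u_S/2\in\mathcal H$.

Two independent sets $S,S'$ share at least $q/2$ coordinates with probability at most $2^q\lfloor p/q\rfloor^{-q/2}\le(2p)^{-q/4}$. Otherwise $\|V_S-V_{S'}\|_\mu\ge12^{-1/2}$. Since $\mathbb EV_S^6\le15/12^3$, we have $\|u_S-V_S\|_\mu\le\|V_S^3\|_\mu/6<0.02$. Thus $\|u_S-u_{S'}\|_\mu>1/14$, and Lemma 13.1 applies with $H=q\log(2p)/4$.

Suppose instead that $p<128q^2$. Then the selection term, truncated at $1$, is at most a constant times $\Delta=L^2\kappa^{-\alpha}N^{-2\alpha/(2\alpha+q)}$, as the following cases show.

* If $q\le5$, then $n\Delta\ge1/5$ and $q\log(2p)\lesssim1$.
* If $6\le q<\sqrt N$, then $n\Delta\ge N^{3/4}/\log N\gtrsim q\log(2p)$.
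* If $q\ge\sqrt N$, then $\kappa\lesssim1$ and $\Delta\gtrsim1$.

Since $\Delta$ is at most the first term of (2.2) in both (a) and (b), the proof is complete. ∎
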